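\documentclass[numbers=enddot,12pt,abstracton]{scrartcl}
\usepackage{amsmath,amssymb,amsthm,framed}
\usepackage[sc]{mathpazo}
\usepackage[T1]{fontenc}
\usepackage[breaklinks=true]{hyperref}
\theoremstyle{definition}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{defi}[theo]{Definition}
\newtheorem{ques}[theo]{Question}
\newenvironment{theorem}{\begin{theo}\begin{leftbar}}{\end{leftbar}\end{theo}}
\newenvironment{lemma}{\begin{lem}\begin{leftbar}}{\end{leftbar}\end{lem}}
\newenvironment{proposition}{\begin{prop}\begin{leftbar}}{\end{leftbar}\end{prop}}
\newenvironment{corollary}{\begin{coro}\begin{leftbar}}{\end{leftbar}\end{coro}}
\newenvironment{definition}{\begin{defi}\begin{leftbar}}{\end{leftbar}\end{defi}}
\newenvironment{question}{\begin{ques}\begin{leftbar}}{\end{leftbar}\end{ques}}
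\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\MM}{\mathfrak{M}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\op}{{\operatorname{op}}}
\newcommand{\Ker}{\operatorname{Ker}}

\begin{document}

\title{The exact laws for braid moves in cycles, and two conjectures of
Postnikov and Grinberg}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A braid move replaces a factor $sts\cdots$ of a word in the generators of a
Coxeter group by $tst\cdots$. Postnikov and Grinberg showed that the numbers
of braid moves in a cycle of reduced expressions obey certain balance and
parity laws. We determine all laws of this kind, and we drop the hypothesis
that the words be reduced. The words may even contain inverse letters, and we
may allow the insertion and deletion of powers $s^{p_s}$. In the latter case
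the laws become congruences, whose optimal moduli we find. Two conjectures of
Postnikov and Grinberg follow, and so does a formula for the Schur multiplier
of every Shephard group. The proof uses the Hecke algebra at $q=-1$, and it
gives an analogous result in every homological degree.
\end{abstract}

\section*{Introduction}

Let $(W,S)$ be a Coxeter group, and let $m_{s,t}$ be the order of $st$ for
$s,t\in S$. If $s\neq t$ and $m_{s,t}<\infty$, then an \emph{$(s,t)$-braid
move} turns a factor $sts\cdots$ of a word into $tst\cdots$, where both
factors have $m_{s,t}$ letters. Suppose that a sequence of braid moves leads
from a word back to itself. How often can each move occur in it?

Give two pairs of generators the same \emph{color} if they are simultaneously
conjugate in $W$. Postnikov and Grinberg \cite[Theorem 2.3]{PG}, strengthening
a result of Bergeron, Ceballos and Labb\'e \cite[Theorem 3.1]{BCL}, proved two
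laws for \emph{reduced} words. The moves with the color of $(s,t)$ are as
numerous as those with the color of $(t,s)$, and the number of moves having
one of these colors is even. They conjectured that reducedness is not needed
\cite[Conjecture 6.1]{PG}, and that every symmetric assignment of signs to the
colors defines a ``spin'' double cover of $W$ \cite[Conjecture 6.2]{PG}.

Our main result (Theorem \ref{thm.main}) improves their theorem in three ways.
First, the colors are split into finer classes. For instance, if
$m_{s,t}\geq3$, then the $(s,t)$-braid moves alone are as numerous as the
$(t,s)$-braid moves. Second, the words are arbitrary and may contain inverse
letters. We may also impose relations $s^{p_s}=1$, and then the laws survive
as congruences. Third, we prove a converse, which shows that neither the
classes nor the moduli can be improved.

Both conjectures follow. We also obtain the optimal laws for each individual
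$w\in W$ (Theorem \ref{thm.w}), the Schur multiplier of every Shephard group
(Theorem \ref{thm.schur}), and a version in all homological degrees (Theorem
\ref{thm.high}).

Some cases are within reach of known results, although we have not seen the
link with the two conjectures recorded. Tits \cite{Tits} reduced cycles of
reduced words to finite parabolic subgroups of rank $3$, and Gaussent, Guiraud
and Malbos \cite{GGM} did so for all words without inverse letters. Together
with a computation in rank $3$, this gives other proofs of Theorem \ref{thm.w}
and of the first conjecture. The second conjecture can be extracted from
Howlett's computation of the Schur multiplier of $W$ \cite{Howlett}. Clancy
and Ellis \cite{CE} computed the second homology of the Salvetti complex $X$,
and our classes are an oriented version of those in \cite{Howlett,CE}. The
equality of $H_2(X)$ with the second homology of the Artin group was proved
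modulo $2$ in \cite{AL} and for even Artin groups in \cite{Akita1}. In general
it follows from $\pi_2(X)=0$, which is stated in \cite{EW} and is part of the
$K(\pi,1)$ conjecture, whose proof was recently announced \cite{OpenAI}.

These results concern generators of order $2$ or $\infty$. For other orders,
the best result we know is due to Akita \cite{Akita2}, who takes all $p_s$
equal to one number $r$. He shows that the Schur multiplier is a quotient of
$H_2(X)\otimes\Z/r$, and he determines it when $H_2(X)$ is an elementary
abelian $2$-group. Theorem \ref{thm.schur} shows that his upper bound is
always attained, and it covers unequal orders as well. Our proofs use none of
the results listed in this introduction.

\section{\label{sect.ex}A motivating example}

Let $W$ be the affine symmetric group of type $\widetilde{A}_3$. We call its
generators $1,2,3,4$ and arrange them around a square. Adjacent generators
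satisfy $sts=tst$, and opposite generators commute. Here is a cycle of reduced
expressions:
\begin{equation}\label{eq.A3}
\begin{aligned}
121321&\to123121\to123212\to132312\to312312\to312132\\
&\to321232\to321323\to323123\to232123\to231213\\
&\to213213\to213231\to212321\to121321.
\end{aligned}
\end{equation}
It uses each of the moves $(1,2)$, $(2,1)$, $(2,3)$, $(3,2)$ and $(3,1)$ twice,
and the move $(1,3)$ four times.

For an arbitrary cycle, let $k_{s,t}$ be the number of $(s,t)$-braid moves
minus the number of $(t,s)$-braid moves. The move $sts\to tst$ trades a letter
$s$ for a letter $t$, so counting letters gives
$k_{1,2}=k_{2,3}=k_{3,4}=k_{4,1}$. All eight adjacent pairs have the same
color. Hence, the theorem of \cite{PG} says about them only that the sum of
these four equal numbers is even, which is automatic. We shall see that all
four numbers are $0$. The numbers $k_{1,3}$ and $k_{2,4}$ are even, but
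\eqref{eq.A3} shows that they need not vanish.

Now fix $r\geq1$, and allow $r$ equal consecutive letters to be inserted or
deleted. New cycles appear, such as
\[
1^r21\to1^{r-1}212\to\cdots\to212^r\to21\to1^r21
\qquad\text{and}\qquad
1^r3\to\cdots\to31^r\to3\to1^r3 .
\]
The first has $k_{1,2}=r$, and the second has $k_{1,3}=r$. So the most we can
hope for is that $r$ divides $k_{s,t}$ for adjacent $s$ and $t$, and that
$\gcd(2,r)$ divides $k_{1,3}$ and $k_{2,4}$. This is exactly what is true.
When $r$ is odd, the new moves change the product of the word in $W$, so we
cannot track inversions as in \cite{PG}. We shall multiply the letters in a
Hecke algebra instead.

\section{The theorems}

We fix a Coxeter group $(W,S)$ with $S$ finite, with Coxeter matrix
$(m_{s,t})$ and with length function $l$. We set $\N=\{0,1,2,\ldots\}$ and
\[
\MM=\{(s,t)\in S\times S\mid s\neq t,\ m_{s,t}<\infty\}.
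\]
For $(s,t)\in\MM$, let $\alpha_{s,t}$ be the word $sts\cdots$ with $m_{s,t}$
letters. The symbol $\infty$ is neither even nor odd. A congruence modulo $0$
is an equality; thus, $\Z/0=\Z$ and $\gcd(a,0)=a$. For $J\subseteq S$, let
$W_J$ be the subgroup generated by $J$. We call $J$ \emph{spherical} if $W_J$
is finite, and then $w_J$ denotes the longest element of $W_J$.

An \emph{order function} is a family $p=(p_s)\in\N^S$ such that $p_s=p_t$
whenever $m_{s,t}$ is odd. It defines the \emph{Shephard group}\footnote{We use
this term in the broad sense of \cite{Goldman}, so $G_p$ need not be finite.
Our $p_s=0$ is written $p_s=\infty$ there. The condition on $p$ is natural,
since $s$ and $t$ are conjugate when $m_{s,t}$ is odd.}
\[
G_p=\left\langle S\ \middle|\ \alpha_{s,t}=\alpha_{t,s}\text{ for }(s,t)\in\MM,
\quad s^{p_s}=1\text{ for }s\in S\right\rangle .
\]
The constant functions $0$ and $2$ give the Artin group $G_0$ and the Coxeter
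group $G_2=W$.

\begin{definition}
A \emph{signed word} is a word in the letters $s$ and $s^{-1}$ for $s\in S$.
It is \emph{positive} if it has no letter $s^{-1}$. The directed graph $\GG_p$
has the signed words as its vertices and the following moves as its arcs:
\begin{itemize}
\item An \emph{$(s,t)$-braid move}, for $(s,t)\in\MM$, replaces a factor
$\alpha_{s,t}$ by $\alpha_{t,s}$.
\item A \emph{free move} inserts or deletes a factor $ss^{-1}$ or $s^{-1}s$.
\item A \emph{power move} inserts or deletes a factor $s^{p_s}$, where $p_s>0$.
\end{itemize}
If $C$ is a walk in $\GG_p$, then $N_{s,t}(C)$ denotes the number of its
$(s,t)$-braid moves. A \emph{cycle} is a closed walk of positive length that
repeats no vertex apart from its starting point.
\end{definition}

Every move can be reversed, and two signed words are joined by a walk if and
only if they represent the same element of $G_p$. For $w\in W$, the positive
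words with product $w$ induce a subgraph $\EE(w)$ of $\GG_0$, and the reduced
ones induce a subgraph $\RR(w)$. These are the graphs studied in \cite{PG}.

\begin{definition}\label{def.shade}
A triple $(s,t,u)$ of distinct elements of $S$ is
\begin{itemize}
\item \emph{of the first kind} if $m_{s,t}$ is odd and $m_{s,u}=m_{t,u}=2$;
\item \emph{of the second kind} if $m_{s,t}=2$ and $m_{s,u}=m_{t,u}=3$.
\end{itemize}
Let $\approx$ be the equivalence relation on $\MM$ generated by
$(s,u)\approx(t,u)$ and $(u,s)\approx(u,t)$ for all triples of the first kind,
and by $(s,t)\approx(t,s)$ for all triples of the second kind. Its classes are
called \emph{shades}. If $c$ is the shade of $(s,t)$, then $c^\op$ denotes the
shade of $(t,s)$, and we set
\[
g_c=\begin{cases}
\gcd(p_s,p_t),&\text{if }c\neq c^\op;\\
\gcd(2,p_s,p_t),&\text{if }c=c^\op.
\end{cases}
\]
\end{definition}

The generating relations are stable under reversing pairs, and they preserve
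$(p_s,p_t)$. Thus, $c^\op$ and $g_c$ are well-defined. A pair with
$m_{s,t}\geq3$ is alone in its shade. We write
$N_c(C)=\sum_{(s,t)\in c}N_{s,t}(C)$.

\begin{theorem}\label{thm.main}
Let $p$ be an order function.
\begin{enumerate}
\item[\textbf{(a)}] If $C$ is a closed walk in $\GG_p$, and if $c$ is a shade
with $c\neq c^\op$, then $N_c(C)\equiv N_{c^\op}(C)\pmod{g_c}$.
\item[\textbf{(b)}] If $C$ is a closed walk in $\GG_p$, and if $c$ is a shade
with $c=c^\op$, then $N_c(C)\equiv0\pmod{g_c}$.
\item[\textbf{(c)}] Conversely, assume that $\MM\neq\varnothing$. Let
$(n_{s,t})\in\N^{\MM}$ be a family whose sums $n_c=\sum_{(s,t)\in c}n_{s,t}$
satisfy all the congruences in \textbf{(a)} and \textbf{(b)}. Then, $\GG_p$
has a cycle $C$ of positive words such that
\[
N_{s,t}(C)-N_{t,s}(C)=n_{s,t}-n_{t,s}\qquad\text{for all }(s,t)\in\MM.
\]
\end{enumerate}
\end{theorem}

For $p=0$, part \textbf{(a)} is an equality, part \textbf{(b)} is a parity
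statement, and the cycle in \textbf{(c)} lies in some $\EE(w)$. Grouping
shades into colors, we obtain \cite[Conjecture 6.1]{PG}, which contains
\cite[Theorem 2.3]{PG}:

\begin{corollary}\label{cor.E}
Let $w\in W$, and let $C$ be a cycle in $\EE(w)$. Let $(s,t)\in\MM$, and let
$d$ and $d^\op$ be the colors of $(s,t)$ and $(t,s)$. Then, $C$ has equally
many moves of color $d$ and of color $d^\op$. The number of its moves with
color in $\{d,d^\op\}$ is even.
\end{corollary}

It is convenient to collect the counts in one vector. Let $L$ be the abelian
group with generators $e_{s,t}$ for $(s,t)\in\MM$ and relations
$e_{t,s}=-e_{s,t}$. It is free of rank $|\MM|/2$. The \emph{net vector} of a
walk $C$ is
\[
\nu(C)=\sum_{(s,t)\in\MM}N_{s,t}(C)\,e_{s,t}\in L .
\]
For each spherical $J$ with $|J|=3$, we define $z_J\in L$, up to sign, by
\[
z_J=\begin{cases}
e_{t,u}-e_{s,u},&\text{if }J=\{s,t,u\}\text{ for a triple $(s,t,u)$ of the first kind};\\
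2e_{s,t},&\text{if }J=\{s,t,u\}\text{ for a triple $(s,t,u)$ of the second kind};\\
0,&\text{otherwise}.
\end{cases}
\]
We say that $J$ \emph{occurs in} $w\in W$ if $w=xw_Jy$ for some $x,y\in W$ with
$l(w)=l(x)+l(w_J)+l(y)$.

\begin{theorem}\label{thm.w}
Let $w\in W$. The net vectors of the closed walks in $\RR(w)$ are exactly the
integer combinations of the $z_J$, where $J$ ranges over the spherical
$3$-element sets that occur in $w$.
\end{theorem}

Let $\Gamma$ be the graph on $S$ whose edges are the two-element sets
$\{s,t\}$ with $m_{s,t}$ odd. For a connected component $K$ of $\Gamma$, let
$p_K$ be the common value of $p$ on $K$, and let
$\beta_K=\#\text{edges}-\#\text{vertices}+1$. Call a shade \emph{even} if its
pairs have even $m_{s,t}$. Let $F$ be the free group on $S$.

\begin{theorem}\label{thm.schur}
Let $p$ be an order function.
\begin{enumerate}
\item[\textbf{(a)}] Let $Z$ be an abelian group, written multiplicatively. Let
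$\zeta\in Z^{\MM}$ satisfy $\zeta_{t,s}=\zeta_{s,t}^{-1}$. Let $G'$ be the
quotient of $F\times Z$ by the relations $s^{p_s}=1$ and
$\alpha_{s,t}=\zeta_{s,t}\alpha_{t,s}$. Then, the map $Z\to G'$ is injective
if and only if $\zeta$ is constant on each shade and $\zeta_{s,t}^{p_s}=1$ for
all $(s,t)\in\MM$.
\item[\textbf{(b)}] The Schur multiplier of $G_p$ is
\[
H_2(G_p;\Z)\cong\bigoplus_{K}(\Z/p_K)^{\beta_K}\ \oplus
\bigoplus_{\{c,c^\op\}}\Z/g_c .
\]
Here, $K$ ranges over the components of $\Gamma$, and the second sum has one
term for each set $\{c,c^\op\}$ of even shades.
\end{enumerate}
\end{theorem}

For example, if all $p_s$ equal $r$, then the multiplier is $\Z/r$ in type
$H_3$, and it is $\Z/r\oplus(\Z/\gcd(2,r))^2$ in type $\widetilde{A}_3$. Part
\textbf{(a)} yields \cite[Conjecture 6.2]{PG} together with its optimal
hypothesis:

\begin{corollary}\label{cor.spin}
Let $Z$ be a group of order $2$, and let $\zeta\in Z^{\MM}$ satisfy
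$\zeta_{s,t}=\zeta_{t,s}$. Let $W'$ be the quotient of $F\times Z$ by the
relations $s^2=1$ and $(st)^{m_{s,t}}=\zeta_{s,t}$. Then, $Z\to W'$ is injective
if and only if $\zeta$ is constant on each shade. In particular, it is
injective if $\zeta$ is constant on each color.
\end{corollary}

Finally, let $X$ be the \emph{Salvetti complex} of $(W,S)$. This CW complex
has one $|J|$-cell for each spherical $J$, and its fundamental group is $G_0$.
The projection $G_0\to G_p$ thus induces maps from the homology of $X$ to that
of $G_p$.

\begin{theorem}\label{thm.high}
Let $p$ be an order function, and let $\kk$ be a commutative ring in which
$p_s=0$ for all $s\in S$. Then, $H_n(X;\kk)\to H_n(G_p;\kk)$ is a split
injection for every $n\in\N$.
\end{theorem}

In particular, for $n\geq1$, every $n$-cycle over $\kk$ in the $G_p$-cover of
$X$ projects to a boundary in $X$. This is a law for the signed numbers of
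$n$-cells of each type. The case $n=2$ is the one that counts braid moves.

\section{The Hecke algebra and the complex $M$}

Our tool is a resolution over a Hecke algebra. It is a deformation of the
cellular chain complex of the Davis complex \cite{Davis}, with the boundary
formula of Salvetti and De Concini \cite{Salvetti,DS}. Related deformations of
the Coxeter complex appear in \cite{Deodhar,Mathas}. We prove exactness by the
classical device of filtering by length.

For $J\subseteq S$, let $W^J=\{x\in W\mid l(xs)>l(x)\text{ for all }s\in J\}$.
For $I\subseteq J$, let $W_J^I=W_J\cap W^I$. For $y\in W$, let
$D(y)=\{s\in S\mid l(ys)<l(y)\}$. We write $x\leq y$ if
$l(x)+l(x^{-1}y)=l(y)$; this is the right weak order. We need three standard
facts (see \cite[Chapters 2--3]{BB}, \cite[Chapter 4]{Davis} and
\cite[\S 2]{Deodhar}):
\begin{enumerate}
\item[(F1)] For $I\subseteq J\subseteq S$, multiplication is a bijection
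$W^J\times W_J^I\to W^I$, and lengths add under it.
\item[(F2)] We have $J\subseteq D(y)$ if and only if $J$ is spherical and
$y\in W^Jw_J$. If $J$ is spherical, then $x\leq w_J$ for all $x\in W_J$.
\item[(F3)] If $x\in W^I$ and $u\in S$, then either $ux\in W^I$, or $ux=xv$ for
some $v\in I$.
\end{enumerate}

Let $\kk$ be a commutative ring. By \cite[\S 7.1]{Humphreys}, there is an
associative $\kk$-algebra $\HH$ with basis $(T_w)_{w\in W}$ and unity $T_1$
such that
\[
T_xT_y=T_{xy}\quad\text{if }l(xy)=l(x)+l(y),
\qquad\qquad (T_s-1)^2=0\quad\text{for }s\in S.
\]
Up to the substitution $T_s\mapsto-T_s$, this is the Hecke algebra at $q=-1$.
We chose this parameter because
\begin{equation}\label{eq.power}
T_s^k=1+k(T_s-1)\qquad\text{for all }k\in\Z ,
\end{equation}
so that the order of $T_s$ is controlled by the characteristic of $\kk$. The
product $T_sT_w$ is either $T_{sw}$ or $2T_w-T_{sw}$. Hence, the linear map
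$\varepsilon:\HH\to\kk$ sending each $T_w$ to $1$ is an algebra homomorphism.
We regard $\kk$ as an $\HH$-module through $\varepsilon$.

\begin{definition}
For each spherical $J$, let $\HH_J$ be the subalgebra of $\HH$ spanned by the
$T_x$ with $x\in W_J$. Set $M_J=\HH\otimes_{\HH_J}\kk$ and
$b_J=1\otimes1\in M_J$. For $I\subseteq J$, set
\[
\theta_J^I=\sum_{x\in W_J^I}(-1)^{l(x)}T_x .
\]
Let $M_n$ be the direct sum of the $M_J$ with $|J|=n$. Fix a total order on
$S$. For $n\geq1$, define an $\HH$-linear map $\partial:M_n\to M_{n-1}$ by
\begin{equation}\label{eq.d}
\partial b_J=\sum_{i=1}^n(-1)^{i-1}\,\theta_J^{J_i}\,b_{J_i},
\qquad\text{where }J=\{s_1<\cdots<s_n\}\text{ and }J_i=J\setminus\{s_i\}.
\end{equation}
\end{definition}

By (F1), the $T_x$ with $x\in W^J$ form a basis of $\HH$ as a right
$\HH_J$-module. Thus, the $T_xb_J$ with $x\in W^J$ form a $\kk$-basis of $M_J$.

\begin{proposition}\label{prop.complex}
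The maps $\partial$ are well-defined and satisfy $\partial\circ\partial=0$.
\end{proposition}

\begin{proof}[Proof of Proposition \ref{prop.complex}]
An $\HH$-linear map out of $M_J$ can send $b_J$ to any element that is fixed by
all $T_u$ with $u\in J$. So we must show that $(T_u-1)\theta_J^Ib_I=0$ for
$u\in J$ and $I\subseteq J$.

Let $x\in W_J^I$. If $ux\notin W_J^I$, then (F3) gives $ux=xv$ with $v\in I$.
This element has length $l(x)+1$, so $T_uT_xb_I=T_xT_vb_I=T_xb_I$. The remaining
elements of $W_J^I$ split into pairs $\{x,ux\}$ with $l(ux)=l(x)+1$. Such a pair
contributes $\pm(1-T_u)T_xb_I$ to $\theta_J^Ib_I$, and $T_u-1$ annihilates this
because $(T_u-1)^2=0$. Hence, $\partial$ is well-defined.

Applying (F1) to the Coxeter group $W_J$, we find
$\theta_J^I\theta_I^K=\theta_J^K$ for $K\subseteq I\subseteq J$. If
$K=J\setminus\{s_i,s_j\}$ with $i<j$, then the $M_K$-component of
$\partial\partial b_J$ is therefore
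\[
\left((-1)^{i-1}(-1)^{j-2}+(-1)^{j-1}(-1)^{i-1}\right)\theta_J^Kb_K=0.\qedhere
\]
\end{proof}

We denote the resulting chain complex by $M$. For $y\in W$ and
$J\subseteq D(y)$, set
\[
\langle y,J\rangle=(-1)^{l(w_J)}\,T_{yw_J}\,b_J .
\]
By (F2), these elements form a $\kk$-basis of $M$.

\begin{proposition}\label{prop.exact}
Let $Y$ be either $W$ or the set $\{y\in W\mid y\leq w\}$ for some $w\in W$. Let
$M^Y$ be the $\kk$-span of the $\langle y,J\rangle$ with $y\in Y$. Then:
\begin{enumerate}
\item[\textbf{(a)}] The span $M^Y$ is a subcomplex of $M$, and $H_n(M^Y)=0$ for
all $n\geq1$.
\item[\textbf{(b)}] The sequence
$\cdots\to M_1\to M_0=\HH\overset{\varepsilon}{\to}\kk\to0$ is exact.
\end{enumerate}
\end{proposition}

\begin{proof}[Proof of Proposition \ref{prop.exact}]
\textbf{(a)} Let $J\subseteq D(y)$, and set $v=yw_J\in W^J$. For $x\in W_J^I$,
fact (F1) gives $vx\in W^I$ and $T_vT_x=T_{vx}$. Thus, \eqref{eq.d} yields
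\[
\partial\langle y,J\rangle=\sum_{i=1}^{|J|}(-1)^{i-1}\sum_{x\in W_J^{J_i}}
(-1)^{l(w_J)-l(xw_{J_i})}\,\langle vxw_{J_i},J_i\rangle .
\]
We have $xw_{J_i}\leq w_J$, and hence $vxw_{J_i}\leq vw_J=y$. This shows that
$M^Y$ is a subcomplex. For each $i$, equality holds for exactly one $x$, namely
$x=w_Jw_{J_i}$. Therefore,
\begin{equation}\label{eq.lead}
\partial\langle y,J\rangle=\sum_{i=1}^{|J|}(-1)^{i-1}\langle y,J_i\rangle
+\left(\text{terms }\pm\langle y',I\rangle\text{ with }l(y')<l(y)\right).
\end{equation}

Let $M^{Y,k}$ be the subcomplex spanned by the $\langle y,J\rangle$ with $y\in Y$
and $l(y)\leq k$. The complex $M^{Y,0}$ is concentrated in degree $0$. Let
$k\geq1$. By \eqref{eq.lead}, the quotient $M^{Y,k}/M^{Y,k-1}$ is a direct sum
of complexes, one for each $y\in Y$ of length $k$. Up to a shift of degrees, the
summand for $y$ is the augmented chain complex of the simplex with vertex set
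$D(y)$. It is exact, since $D(y)\neq\varnothing$. By induction on $k$, no
$M^{Y,k}$ has homology in positive degrees. The same thus holds for their
union $M^Y$.
\medskip

\textbf{(b)} We have $\partial b_{\{s\}}=1-T_s$. The left ideal generated by
these elements is spanned by the $1-T_w$ with $w\in W$, and so it equals
$\Ker\varepsilon$. Now apply part \textbf{(a)} to $Y=W$.
\end{proof}

Let $\overline{M}=\kk\otimes_{\HH}M$. This complex has a $\kk$-basis
$(\overline{b}_J)$, and the projection $M\to\overline{M}$ is the chain map
$hb_J\mapsto\varepsilon(h)\overline{b}_J$. We abbreviate $b_{\{s\}}$ as $b_s$.
For $(s,t)\in\MM$, we set $b_{s,t}=b_{\{s,t\}}$ if $s<t$, and
$b_{s,t}=-b_{\{s,t\}}$ otherwise. In both cases,
\begin{equation}\label{eq.d2}
\partial b_{s,t}=\theta_{\{s,t\}}^{\{t\}}b_t-\theta_{\{s,t\}}^{\{s\}}b_s .
\end{equation}
We identify $\overline{M}_2$ with $\kk\otimes_\Z L$ by sending
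$\overline{b}_{s,t}$ to $e_{s,t}$. The next computation is the one that
underlies \cite{CE}.

\begin{proposition}\label{prop.rank3}
If $J$ is spherical and $|J|=3$, then $\partial\overline{b}_J=\pm z_J$ in
$\kk\otimes_\Z L$.
\end{proposition}

\begin{proof}[Proof of Proposition \ref{prop.rank3}]
For $I\subseteq J$, let $P_I(q)=\sum_{x\in W_I}q^{l(x)}$. By (F1), the integer
$\chi_I=\sum_{x\in W_J^I}(-1)^{l(x)}$ is the value of the polynomial $P_J/P_I$
at $q=-1$. For any ordering $s,t,u$ of $J$, formula \eqref{eq.d} gives
\[
\pm\partial\overline{b}_J=\chi_{\{t,u\}}e_{t,u}-\chi_{\{s,u\}}e_{s,u}
+\chi_{\{s,t\}}e_{s,t},
\]
since the right hand side is alternating in $s,t,u$. Write
$[k]=1+q+\cdots+q^{k-1}$. This polynomial has a simple zero at $-1$ if $k$ is
even, and it takes the value $1$ there if $k$ is odd. We have
$P_{\{s,t\}}=[2][m_{s,t}]$. The finite Coxeter groups of rank $3$ have the
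following polynomials \cite[\S\S 3.7, 3.15]{Humphreys}:
\[
\begin{array}{c|cccc}
\text{type of }J&A_1\times I_2(m),\ m\geq2&A_3&B_3&H_3\\\hline
P_J&[2][2][m]&[2][3][4]&[2][4][6]&[2][6][10]
\end{array}
\]

\textit{Case 1:} The type is $B_3$, $H_3$, or $A_1\times I_2(m)$ with $m$ even.
Then, $P_J$ has a triple zero at $-1$, while $P_I$ has at most a double zero
for $|I|=2$. So all three coefficients vanish.

\textit{Case 2:} The type is $A_1\times I_2(m)$ with $m$ odd. Order $J$ as a
triple $(s,t,u)$ of the first kind. Then, $P_J/P_{\{s,t\}}=[2]$, and the other
two quotients are $[m]$. We obtain $e_{t,u}-e_{s,u}$.

\textit{Case 3:} The type is $A_3$. Order $J$ as a triple $(s,t,u)$ of the
second kind. Then, $P_J/P_{\{s,t\}}=[3](1+q^2)$, and the other two quotients
are $[4]$. We obtain $2e_{s,t}$.
\end{proof}

\section{The $2$-chain of a closed walk}

As in \cite{BCL} and \cite{PG}, we attach to each word a quantity whose change
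under a move is known, and we sum these changes along a closed walk. Our
quantity is a Fox derivative \cite{Fox} with values in $M_1$.

Throughout this section, we assume that $p_s=0$ in $\kk$ for all $s\in S$. For
a signed word $\vec{x}$, let $T_{\vec{x}}\in\HH$ be the product obtained by
replacing each letter $s^{\pm1}$ by $T_s^{\pm1}$. The $T_s$ satisfy the braid
relations, and \eqref{eq.power} gives $T_s^{p_s}=1$. Thus, no move changes
$T_{\vec{x}}$.

\begin{definition}
For a walk $C$ in $\GG_p$, set
\[
\gamma(C)=\sum T_{\vec{x}}\,b_{s,t}\in M_2,
\]
where the sum has one term for each braid move
$\vec{x}\,\alpha_{s,t}\,\vec{y}\to\vec{x}\,\alpha_{t,s}\,\vec{y}$ of $C$.
\end{definition}

Since $\varepsilon(T_{\vec{x}})=1$, the image of $\gamma(C)$ in
$\overline{M}_2=\kk\otimes_\Z L$ is $1\otimes\nu(C)$.

\begin{proposition}\label{prop.cycle}
Let $C$ be a closed walk in $\GG_p$. Then:
\begin{enumerate}
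\item[\textbf{(a)}] We have $\partial\gamma(C)=0$.
\item[\textbf{(b)}] The image of $\nu(C)$ in $\kk\otimes_\Z L$ is a $\kk$-linear
combination of the $z_J$.
\end{enumerate}
\end{proposition}

\begin{proof}[Proof of Proposition \ref{prop.cycle}]
\textbf{(a)} Set $\varphi(s)=b_s$ and $\varphi(s^{-1})=-b_s$. For a signed word
with letters $x_1,\ldots,x_k$, set
\[
\varphi(x_1\cdots x_k)=\sum_{i=1}^kT_{x_1\cdots x_{i-1}}\,\varphi(x_i)\in M_1 ,
\]
where $x_1\cdots x_{i-1}$ is read as a signed word. Then,
$\varphi(\vec{x}\,\vec{y})=\varphi(\vec{x})+T_{\vec{x}}\,\varphi(\vec{y})$.
Hence, any signed words $\vec{a}$ and $\vec{c}$ with $T_{\vec{a}}=T_{\vec{c}}$
satisfy
\begin{equation}\label{eq.local}
\varphi(\vec{x}\,\vec{c}\,\vec{y})-\varphi(\vec{x}\,\vec{a}\,\vec{y})
=T_{\vec{x}}\left(\varphi(\vec{c})-\varphi(\vec{a})\right).
\end{equation}

\textit{Claim 1:} Free moves and power moves do not change $\varphi$.

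\textit{Claim 2:} For $(s,t)\in\MM$, we have
$\varphi(\alpha_{t,s})-\varphi(\alpha_{s,t})=\partial b_{s,t}$.

\textit{Proof of Claim 1:} From $T_sb_s=b_s$, we obtain
$\varphi(ss^{-1})=\varphi(s^{-1}s)=0$ and $\varphi(s^{p_s})=p_sb_s=0$. Now apply
\eqref{eq.local} with $\vec{a}$ empty.

\textit{Proof of Claim 2:} The set $W_{\{s,t\}}^{\{s\}}$ has exactly one element
of each length $k\in\{0,1,\ldots,m_{s,t}-1\}$, given by the alternating word of
length $k$ that does not end in $s$. This word is a prefix of $\alpha_{s,t}$ if
$k$ is even, and of $\alpha_{t,s}$ if $k$ is odd. In either case, the next letter
is $s$, and this accounts for every occurrence of $s$ in the two words. So the
letters $s$ contribute $-\theta_{\{s,t\}}^{\{s\}}b_s$ to
$\varphi(\alpha_{t,s})-\varphi(\alpha_{s,t})$. By symmetry, the letters $t$
contribute $\theta_{\{s,t\}}^{\{t\}}b_t$. Claim 2 now follows from \eqref{eq.d2}.

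By \eqref{eq.local} and the two claims, the changes of $\varphi$ along $C$ add
up to $\partial\gamma(C)$. They also add up to $0$, since $C$ is closed.
\medskip

\textbf{(b)} By part \textbf{(a)} and Proposition \ref{prop.exact}, we have
$\gamma(C)=\partial\eta$ for some $\eta\in M_3$. Project this equality to
$\overline{M}$, and apply Proposition \ref{prop.rank3}.
\end{proof}

\section{The proofs of Theorems \ref{thm.main} and \ref{thm.w}}

We return to an arbitrary order function $p$. Let $\Lambda_p$ be the subgroup
of $L$ generated by all the $z_J$ and by all $p_se_{s,t}$ with $(s,t)\in\MM$.

\begin{lemma}\label{lem.quot}
There is an isomorphism $L/\Lambda_p\cong\bigoplus\Z/g_c$, where $c$ runs through
one shade from each set $\{c,c^\op\}$. Its $c$-th coordinate
$f_c:L\to\Z/g_c$ sends $\sum n_{s,t}e_{s,t}$ to $n_c-n_{c^\op}$ if $c\neq c^\op$,
and to $n_c$ if $c=c^\op$.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem.quot}]
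In view of $e_{t,s}=-e_{s,t}$, the relations $z_J=0$ say precisely that
$e_{s,t}$ depends only on the shade of $(s,t)$. So $L/\Lambda_p$ is presented by
generators $e_c$ and the relations $e_{c^\op}=-e_c$ and $p_se_c=p_te_c=0$ for
$(s,t)\in c$. Each relation involves only one set $\{c,c^\op\}$. If $c=c^\op$,
then the first relation reads $2e_c=0$. In either case, the set $\{c,c^\op\}$
contributes a summand $\Z/g_c$ generated by $e_c$.
\end{proof}

\begin{lemma}\label{lem.real}
\begin{enumerate}
\item[\textbf{(a)}] Each $z_J$ is the net vector of a closed walk in $\RR(w_J)$.
\item[\textbf{(b)}] Each element of $\Lambda_p$ is the net vector of a closed
walk of positive words in $\GG_p$. If $\MM\neq\varnothing$, then this walk can
be chosen to be a cycle.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem.real}]
\textbf{(a)} Reversing a walk negates its net vector, so the sign of $z_J$ does
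not matter. If $z_J=0$, take a walk of length $0$. For a triple of the second
kind, take \eqref{eq.A3}, whose net vector is $2e_{1,3}$. For a triple $(s,t,u)$
of the first kind, take
\[
u\,\alpha_{s,t}\to\cdots\to\alpha_{s,t}\,u\to\alpha_{t,s}\,u\to\cdots\to
u\,\alpha_{t,s}\to u\,\alpha_{s,t},
\]
where the dots move $u$ past one letter at a time. The word $\alpha_{s,t}$ has
one more $s$ and one fewer $t$ than $\alpha_{t,s}$. So the net vector is
$e_{u,s}-e_{u,t}=e_{t,u}-e_{s,u}$.
\medskip

\textbf{(b)} Let $(s,t)\in\MM$ with $k=p_s>0$. Write $\alpha_{s,t}=s\,\vec{y}$.
Then, $\alpha_{t,s}=\vec{y}\,v$, where $v=s$ if $m_{s,t}$ is even and $v=t$ if
$m_{s,t}$ is odd. In both cases, $p_v=k$. The closed walk
\begin{equation}\label{eq.powerwalk}
s^k\,\vec{y}\to s^{k-1}\,\vec{y}\,v\to\cdots\to\vec{y}\,v^k\to\vec{y}\to
s^k\,\vec{y}
\end{equation}
has net vector $p_se_{s,t}$. Thus, every generator of $\Lambda_p$ is realized.
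Given closed walks starting at $\vec{x}$ and at $\vec{y}$, we can perform them
one after the other on the two parts of the word $\vec{x}\,\vec{y}$. This adds
their net vectors. Hence, every element of $\Lambda_p$ is realized.

Now let $(s,t)\in\MM$, and set $A=\alpha_{s,t}$ and $B=\alpha_{t,s}$. The zero
vector is realized by the cycle $A\to B\to A$. Any other element of $\Lambda_p$
is realized by a closed walk $\vec{x}_0\to\vec{x}_1\to\cdots\to\vec{x}_k=\vec{x}_0$
with $k\geq1$. Start at $\vec{x}_0A^k$, and for $i=1,\ldots,k$ perform the two
moves
\[
\vec{x}_{i-1}B^{i-1}A^{k-i+1}\to\vec{x}_{i-1}B^iA^{k-i}\to\vec{x}_iB^iA^{k-i}.
\]
Then return from $\vec{x}_0B^k$ through the words $\vec{x}_0A^jB^{k-j}$ for
$j=1,\ldots,k$. We have added $k$ braid moves of each of the types $(s,t)$ and
$(t,s)$, so the net vector is unchanged. The $2k$ suffixes $B^iA^{k-i}$ (for
$0\leq i\leq k$) and $A^jB^{k-j}$ (for $0<j<k$) are distinct words of equal
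length. Also, $\vec{x}_{i-1}\neq\vec{x}_i$ for each $i$. Hence, the new walk is
a cycle.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.main}]
\textbf{(a)} and \textbf{(b)} Fix a closed walk $C$ and a shade $c$. We must show
that $f_c(\nu(C))=0$. Let $U=\{s\in S\mid g_c\text{ divides }p_s\}$. Both entries
of every pair in $c\cup c^\op$ lie in $U$.

Erase all letters $s^{\pm1}$ with $s\notin U$ from every word of $C$. A move
whose letters all lie in $U$ remains a move of the same type. Any other move no
longer changes the word. This is clear except for an $(s,t)$-braid move in which
exactly one of $s$ and $t$ lies in $U$. In that case, $p_s\neq p_t$, so that
$m_{s,t}$ is even. Both $\alpha_{s,t}$ and $\alpha_{t,s}$ then turn into
$m_{s,t}/2$ copies of the surviving letter.

We thus obtain a closed walk $C'$ for the Coxeter group $(W_U,U)$ and the order
function $p|_U$, and it satisfies $f_c(\nu(C'))=f_c(\nu(C))$. Proposition
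\ref{prop.cycle} \textbf{(b)} applies to $C'$ with $\kk=\Z/g_c$. It shows that
$\nu(C')$ is congruent modulo $g_cL$ to an integer combination of the $z_J$ with
$J\subseteq U$. By Lemma \ref{lem.quot}, the map $f_c$ annihilates both $g_cL$
and the $z_J$. Hence, $f_c(\nu(C'))=0$.
\medskip

\textbf{(c)} By Lemma \ref{lem.quot}, the congruences say that
$\sum n_{s,t}e_{s,t}\in\Lambda_p$. Now apply Lemma \ref{lem.real} \textbf{(b)}.
\end{proof}

We have thus shown that
\begin{equation}\label{eq.lattice}
\left\{\nu(C)\mid C\text{ is a closed walk in }\GG_p\right\}=\Lambda_p .
\end{equation}
In particular, there are no further linear laws. Indeed, give the pairs in $\MM$
weights in an abelian group, and assume that every cycle has total weight $0$.
The cycles $\alpha_{s,t}\to\alpha_{t,s}\to\alpha_{s,t}$ show that the weights
define a homomorphism on $L$. By Lemma \ref{lem.real}, it vanishes on
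$\Lambda_p$, and so it factors through the maps $f_c$.

\begin{proof}[Proof of Corollary \ref{cor.E}]
For a triple $(s,t,u)$ of the first kind, conjugation by $w_{\{s,t\}}$ swaps $s$
and $t$ and fixes $u$. For a triple of the second kind, conjugation by
$w_{\{s,t,u\}}$ swaps $s$ and $t$. Hence,
\begin{equation}\label{eq.union}
\text{every color is a union of shades.}
\end{equation}
Apply Theorem \ref{thm.main} with $p=0$. Summing $N_c(C)=N_{c^\op}(C)$ over all
shades $c\subseteq d$ gives the first assertion. If $d\neq d^\op$, then the
second follows from it. If $d=d^\op$, then $d$ is a disjoint union of sets
$c\cup c^\op$, and each of these accounts for an even number of moves.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.w}]
Take $p=0$, $\kk=\Z$ and $Y=\{y\in W\mid y\leq w\}$. Let $C$ be a closed walk in
$\RR(w)$. Consider one of its moves
$\vec{x}\,\alpha_{s,t}\,\vec{y}\to\vec{x}\,\alpha_{t,s}\,\vec{y}$. Let $x\in W$ be
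the product of $\vec{x}$, and let $I=\{s,t\}$. Both words are reduced, so
$x\in W^I$ and $xw_I\leq w$. Thus,
$T_{\vec{x}}\,b_{s,t}=\pm\langle xw_I,I\rangle\in M^Y$.

Hence, $\gamma(C)\in M^Y$. By Propositions \ref{prop.cycle} \textbf{(a)} and
\ref{prop.exact} \textbf{(a)}, it is the boundary of an integer combination of
elements $\langle y,J\rangle$ with $y\leq w$ and $|J|=3$. Each such $J$ occurs in
$w$, since $w=(yw_J)\,w_J\,(y^{-1}w)$ and the lengths add. Projecting to
$\overline{M}$ and using Proposition \ref{prop.rank3}, we see that $\nu(C)$ is an
integer combination of the corresponding $z_J$.

Conversely, let $w=xw_Jy$ with lengths adding. Placing the walk of Lemma
\ref{lem.real} \textbf{(a)} between reduced expressions for $x$ and $y$ realizes
$z_J$ in $\RR(w)$. The graph $\RR(w)$ is connected, by the Matsumoto--Tits theorem
\cite[Theorem 3.3.1]{BB}. So two closed walks can be joined by a path that is
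traversed once in each direction, and this adds their net vectors. Hence, all
integer combinations are realized.
\end{proof}

\section{The proofs of Theorems \ref{thm.schur} and \ref{thm.high}}

Let $R$ be the kernel of $F\to G_p$. We now count the power moves as well. Let
$\widehat{L}=L\oplus\bigoplus_{p_s>0}\Z d_s$. For a walk $C$, define
$\widehat{\nu}(C)\in\widehat{L}$ by starting with $\nu(C)$, adding $d_s$ for each
deletion of $s^{p_s}$, and subtracting $d_s$ for each insertion. Let
$\widehat{\Lambda}$ be the set of all $\widehat{\nu}(C)$ with $C$ closed. It is a
subgroup, as in the proof of Lemma \ref{lem.real}. By \eqref{eq.lattice}, the
projection $\widehat{L}\to L$ maps it onto $\Lambda_p$. The next lemma is an
instance of a standard fact about presentations.

\begin{lemma}\label{lem.hopf}
Define $\rho:\widehat{L}\to R/[F,R]$ by
$e_{s,t}\mapsto\alpha_{s,t}\alpha_{t,s}^{-1}$ and $d_s\mapsto s^{p_s}$. This
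homomorphism is surjective, and its kernel is $\widehat{\Lambda}$.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem.hopf}]
The group $R$ is generated by the conjugates of the relators, and conjugate
elements of $R$ agree modulo $[F,R]$. So $\rho$ is surjective. For a move
$\vec{x}\to\vec{y}$, the element $\vec{x}\,\vec{y}^{\,-1}\in F$ is either $1$ (for
a free move) or a conjugate of the relator used or of its inverse. Its class is
thus the image of the move under $\rho\circ\widehat{\nu}$. Multiplying along a
closed walk, we get $\widehat{\Lambda}\subseteq\Ker\rho$.

For $r\in R$, choose a walk $C$ from a signed word for $r$ to the empty word, and
let $\psi(r)$ be the class of $\widehat{\nu}(C)$ in
$\widehat{L}/\widehat{\Lambda}$. Two signed words for $r$ are joined by free
moves, so two choices of $C$ combine to a closed walk. Thus, $\psi$ is
well-defined. Performing walks inside longer words shows that
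$\psi(rr')=\psi(r)+\psi(r')$ and $\psi(frf^{-1})=\psi(r)$ for $r,r'\in R$ and
$f\in F$. So $\psi$ factors through $R/[F,R]$. It sends
$\alpha_{s,t}\alpha_{t,s}^{-1}$ to the class of $e_{s,t}$, and $s^{p_s}$ to the
class of $d_s$. Hence, $\psi\circ\rho$ is the projection onto
$\widehat{L}/\widehat{\Lambda}$, and $\Ker\rho\subseteq\widehat{\Lambda}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.schur}]
\textbf{(a)} Regard $\zeta$ as the homomorphism $\widehat{L}\to Z$ given by
$e_{s,t}\mapsto\zeta_{s,t}$ and $d_s\mapsto1$. The stated conditions say that
$\zeta$ is trivial on $\Lambda_p$, or equivalently on $\widehat{\Lambda}$.

A closed walk $C$ starting at $\vec{x}$ gives the equality
$\vec{x}=\zeta(\nu(C))\,\vec{x}$ in $G'$. By \eqref{eq.lattice}, the conditions
are therefore necessary. Conversely, assume that they hold, and let $\psi$ be as
in the proof of Lemma \ref{lem.hopf}. Then, $\zeta\circ\psi:R\to Z$ is a
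homomorphism that is invariant under conjugation by $F$. So
\[
\left\{\left(r,\zeta(\psi(r))^{-1}\right)\ \middle|\ r\in R\right\}
\]
is a normal subgroup of $F\times Z$. It contains the relators of $G'$ and meets
$Z$ trivially. Hence, $Z\to G'$ is injective.
\medskip

\textbf{(b)} Hopf's formula \cite[\S II.5]{Brown} identifies $H_2(G_p;\Z)$ with
the kernel of the map $R/[F,R]\to F/[F,F]=\bigoplus_s\Z s$. By Lemma
\ref{lem.hopf}, this kernel is $(\Ker\delta)/\widehat{\Lambda}$, where
$\delta:\widehat{L}\to\bigoplus_s\Z s$ is given by
\[
\delta(d_s)=p_ss,\qquad
\delta(e_{s,t})=\begin{cases}s-t,&\text{if }m_{s,t}\text{ is odd};\\
0,&\text{if }m_{s,t}\text{ is even}.\end{cases}
\]
The elements $\delta(d_s)$ are linearly independent. So the projection
$\widehat{L}\to L$ maps $\Ker\delta$ isomorphically onto the kernel of the
induced map $L\to\bigoplus_s\Z/p_s$. It maps $\widehat{\Lambda}$ onto $\Lambda_p$.
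Therefore,
\[
H_2(G_p;\Z)\cong\Ker\Bigl(L/\Lambda_p\to\bigoplus_s\Z/p_s\Bigr).
\]
Decompose $L/\Lambda_p$ as in Lemma \ref{lem.quot}. The summands of the even
shades map to $0$. The remaining summands form one copy of $\Z/p_K$ for each edge
of each component $K$ of $\Gamma$. On these, our map is the boundary map of the
graph $K$ with coefficients in $\Z/p_K$, whose kernel is $(\Z/p_K)^{\beta_K}$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor.spin}]
The relations $s^2=t^2=1$ turn $\alpha_{s,t}\alpha_{t,s}^{-1}$ into
$(st)^{m_{s,t}}$. So $W'$ is the group $G'$ for $p=2$. Now apply Theorem
\ref{thm.schur} \textbf{(a)} and \eqref{eq.union}.
\end{proof}

For the last theorem, we need the cellular chain complex $\widetilde{C}$ of the
universal cover of $X$, with coefficients in $\kk$. It is described in
\cite{Salvetti,DS}; see \cite[\S 2.3]{MSV} for arbitrary $W$. It is free over
$\kk[G_0]$, with one generator $\widetilde{b}_J$ for each spherical $J$. For
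suitable orientations, its boundary is given by \eqref{eq.d}, where each $T_x$ is
replaced by the element of $G_0$ that a reduced expression for $x$ represents.

\begin{proof}[Proof of Theorem \ref{thm.high}]
By \eqref{eq.power}, the rule $s\mapsto T_s$ defines a surjective algebra
homomorphism $\kk[G_p]\to\HH$. Proposition \ref{prop.exact} \textbf{(b)} thus
makes $M$ a resolution (in general not projective) of the trivial $G_p$-module
$\kk$. Its complex of coinvariants is $\overline{M}$. The rule
$\widetilde{b}_J\mapsto b_J$ defines a $G_0$-equivariant chain map
$\pi:\widetilde{C}\to M$. On coinvariants, $\pi$ sends a basis to a basis, and so
it induces an isomorphism $H_n(X;\kk)\to H_n(\overline{M})$.

Let $P$ be the cellular chain complex, over $\kk$, of the universal cover of a
$K(G_p,1)$. A cellular map $X\to K(G_p,1)$ inducing $G_0\to G_p$ gives a
$G_0$-equivariant chain map $\iota:\widetilde{C}\to P$. We use the comparison
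lemma \cite[\S I.7]{Brown}: from an augmented complex of projective modules to a
resolution, there is an augmentation-preserving chain map, and it is unique up to
homotopy. Its existence part gives a $G_p$-equivariant chain map $\sigma:P\to M$.
Its uniqueness part, over $\kk[G_0]$, shows that $\sigma\circ\iota$ is homotopic
to $\pi$. Passing to coinvariants, we conclude that the composition
\[
H_n(X;\kk)\overset{\iota_*}{\longrightarrow}H_n(G_p;\kk)
\overset{\sigma_*}{\longrightarrow}H_n(\overline{M})
\]
is an isomorphism. Hence, $\iota_*$ is a split injection.
\end{proof}

\section{Open questions}

By \eqref{eq.lattice}, every closed walk has the same net vector as a combination
of walks that involve at most three generators. We have not shown that the walk
itself decomposes in this way. To state this precisely, note that a closed walk
in $\GG_p$ gives an element of the second homotopy group of the presentation
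complex of $G_p$.

\begin{question}
Is this homotopy group generated, as a $\Z[G_p]$-module, by the following walks?
\begin{itemize}
\item the closed walks in $\RR(w_J)$ for spherical $J$ with $|J|=3$;
\item the walks \eqref{eq.powerwalk};
\item the walks that delete the first $p_s$ letters of $s^{p_s+1}$ and then
insert them at the end.
\end{itemize}
\end{question}

For $p=2$ and $p=0$, this is the subject of \cite{EW}. We do not know the answer
for general $p$.

Theorem \ref{thm.main} \textbf{(c)} prescribes the differences $N_{s,t}-N_{t,s}$,
but not the numbers $N_{s,t}$ themselves. These obey further constraints, which
are not linear. For instance, let $p=0$, and let $S=\{s,t,u\}$ for a triple
$(s,t,u)$ of the first kind. A closed walk with a nonzero net vector must use an
$(s,t)$-braid move, as we see by applying Theorem \ref{thm.main} with $m_{s,t}$
replaced by $\infty$.

\begin{question}
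Which families in $\N^{\MM}$ have the form $\left(N_{s,t}(C)\right)$ for a closed
walk $C$ in $\GG_p$?
\end{question}

\begin{thebibliography}{GGM15}

\bibitem[Aki26a]{Akita1} T.~Akita, \emph{The second integral homology of even
Artin groups}, Kyushu J. Math. 80 (2026), 351--361.

\bibitem[Aki26b]{Akita2} T.~Akita, \emph{Second homology of quotients of braid
groups and groups admitting Wirtinger presentations}, arXiv:2612.33837.

\bibitem[AL18]{AL} T.~Akita, Y.~Liu, \emph{Second mod $2$ homology of Artin
groups}, Algebr. Geom. Topol. 18 (2018), 547--568.

\bibitem[BB05]{BB} A.~Bj\"orner, F.~Brenti, \emph{Combinatorics of Coxeter
groups}, Springer, 2005.

\bibitem[BCL15]{BCL} N.~Bergeron, C.~Ceballos, J.-P.~Labb\'e, \emph{Fan
realizations of type $A$ subword complexes and multi-associahedra of rank $3$},
Discrete Comput. Geom. 54 (2015), 195--231.

\bibitem[Bro82]{Brown} K.~S.~Brown, \emph{Cohomology of groups}, Springer, 1982.

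\bibitem[CE10]{CE} M.~Clancy, G.~Ellis, \emph{Homology of some Artin and twisted
Artin groups}, J. K-Theory 6 (2010), 171--196.

\bibitem[Dav08]{Davis} M.~W.~Davis, \emph{The geometry and topology of Coxeter
groups}, Princeton University Press, 2008.

\bibitem[Deo87]{Deodhar} V.~V.~Deodhar, \emph{On some geometric aspects of Bruhat
orderings II}, J. Algebra 111 (1987), 483--506.

\bibitem[DS96]{DS} C.~De Concini, M.~Salvetti, \emph{Cohomology of Artin groups},
Math. Res. Lett. 3 (1996), 293--297.

\bibitem[EW14]{EW} B.~Elias, G.~Williamson, \emph{Diagrammatics for Coxeter groups
and their braid groups}, arXiv:1405.4928.

\bibitem[Fox53]{Fox} R.~H.~Fox, \emph{Free differential calculus I}, Ann. of Math.
57 (1953), 547--560.

\bibitem[GGM15]{GGM} S.~Gaussent, Y.~Guiraud, P.~Malbos, \emph{Coherent
presentations of Artin monoids}, Compos. Math. 151 (2015), 957--998.

\bibitem[Gol23]{Goldman} K.~M.~Goldman, \emph{CAT(0) and cubulated Shephard
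groups}, arXiv:2310.10883.

\bibitem[How88]{Howlett} R.~B.~Howlett, \emph{On the Schur multipliers of Coxeter
groups}, J. London Math. Soc. (2) 38 (1988), 263--276.

\bibitem[Hum90]{Humphreys} J.~E.~Humphreys, \emph{Reflection groups and Coxeter
groups}, Cambridge University Press, 1990.

\bibitem[Mat94]{Mathas} A.~Mathas, \emph{A $q$-analogue of the Coxeter complex},
J. Algebra 164 (1994), 831--848.

\bibitem[MSV14]{MSV} D.~Moroni, M.~Salvetti, A.~Villa, \emph{Some topological
problems on the configuration spaces of Artin and Coxeter groups},
arXiv:1404.2594.

\bibitem[Ope26]{OpenAI} OpenAI, \emph{Harmonic heights and the Artin $K(\pi,1)$
conjecture}, preprint, September 2026, \url{https://github.com/openai/math}.

\bibitem[PG17]{PG} A.~Postnikov, D.~Grinberg, \emph{Proof of a conjecture of
Bergeron, Ceballos and Labb\'e}, New York J. Math. 23 (2017), 1581--1610;
arXiv:1603.03138. We follow the numbering of the version of June 13, 2026.

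\bibitem[Sal94]{Salvetti} M.~Salvetti, \emph{The homotopy type of Artin groups},
Math. Res. Lett. 1 (1994), 565--577.

\bibitem[Tit81]{Tits} J.~Tits, \emph{A local approach to buildings}, in: The
geometric vein, Springer, 1981, 519--547.

\end{thebibliography}

\end{document}
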